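\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\calS}{\mathcal{S}}

\title{A short proof of integrability for two by two\\ Miquel dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Glutsyuk and Ramassamy proved, with the help of computer algebra, that Miquel dynamics on circle patterns of period two in both directions is an explicit translation on a quartic curve of genus one. We give a short self-contained proof by hand. Up to a half-turn, the mutated vertex is the fourth intersection point of the quartic with a circle through three known points, and it is located by taking the product of the roots of a polynomial.
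\end{abstract}

\section{Introduction}

Miquel's six-circles theorem allows one to replace every other circle of a square grid circle pattern by a new circle. Iterating this operation gives Miquel dynamics, which was proposed by Kenyon and first studied by Ramassamy~\cite{R}. Glutsyuk and Ramassamy~\cite{GR} proved that on two by two patterns it is a translation on an elliptic curve. Integrability for arbitrary periods was later obtained through the dimer model~\cite{A,KLRR} (see also~\cite{AM}), but we know of no second proof of the explicit formulas of~\cite{GR}. In this article we give one which needs no computer and assumes no result of~\cite{R} or~\cite{GR}.

\subsection{Biperiodic patterns and their mutations}

We identify the plane with $\cc$. A \emph{pattern} is a family of points $(S_{j,k})_{(j,k)\in\Z^2}$ such that the four vertices of each face of $\Z^2$ are sent to four distinct points of a circle, and such that $S_{j+2,k}=S_{j,k}+u$ and $S_{j,k+2}=S_{j,k}+v$ for two non-collinear vectors $u$ and $v$. The space of patterns is denoted by $\calS_{2,2}$. As in~\cite{GR}, we write
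\[
\begin{array}{ccc}
A=S_{0,0} & B=S_{1,0} & C=S_{2,0} \\
D=S_{0,1} & E=S_{1,1} & F=S_{2,1} \\
G=S_{0,2} & H=S_{1,2} & I=S_{2,2}.
\end{array}
\]
Unless stated otherwise, the origin is the center $\Omega$ of the parallelogram $ACIG$, so that $I=-A$ and $G=-C$.

Color the faces like a checkerboard, with $ABED$ and $EFIH$ black. The \emph{white mutation} reflects each vertex in the line joining the circumcenters of its two black faces. We denote the images by $A_w,\ldots,I_w$. The \emph{renormalized white mutation} $\mu_w'$ is this map followed by the translation taking $A_w$ to $A$. It fixes $A,C,G,I$ and sends $E$ to the point $E_w'$ given by
\begin{equation}
\label{eq:renormalized}
E_w'-A=E_w-A_w,\qquad\text{or equivalently}\qquad E_w'-I=E_w-I_w.
\end{equation}
Exchanging the colors defines $\mu_b'$ and $E_b'$. By Miquel's theorem, $S_w':=\mu_w'(S)$ and $S_b':=\mu_b'(S)$ are again patterns, unless two vertices of a face merge or a circle becomes a line. The dynamics alternates the two mutations.

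\subsection{Translation on the quartic curve}

A \emph{Miquel quartic with foci $\pm P$} is a curve of equation
\begin{equation}
\label{eq:quartic}
|z^2-P^2|^2=\lambda|z|^2+\nu,\qquad \lambda,\nu\in\R.
\end{equation}
If $P$ is placed on a coordinate axis, this reads $(x^2+y^2)^2-\alpha x^2-\beta y^2+\gamma=0$. The curve is \emph{non-degenerate} if its only singularities in $\cp^2$ are two nodes at the circular points $(1:\pm i:0)$. Its normalization is then an elliptic curve. Non-degeneracy requires $P\neq0$, since for $P=0$ the quartic splits into two circles.

The curve attached to a pattern $S$ is obtained as follows. For each corner $V\in\{A,C,G,I\}$, let $O_V$ be the circumcenter of the face with diagonal $[EV]$, and let $\ell_V$ be the line through $O_V$ parallel to the segment joining $E$ to the opposite corner $-V$. We will see that these four lines meet at a point $P$, the \emph{focus} of $S$. If $P\neq0$, exactly one Miquel quartic with foci $\pm P$ passes through $A$ and $E$, and it also contains $C$, $G$ and $I$. We call it $Q_S$.

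In~\cite{GR} this curve is defined by two other constructions, one for generic patterns and one for trapezoidal patterns. We check in Subsections~\ref{subsec:generic} and~\ref{subsec:trapezoidal} that whenever they produce a non-degenerate curve, that curve is our $Q_S$. Hence the following statement contains \cite[Theorem~1.3]{GR} in full.

\begin{theorem}[Glutsyuk--Ramassamy]
\label{thm:translation}
Let $S\in\calS_{2,2}$ be such that $Q_S$ is non-degenerate. Let $\oplus$ be the group law on its normalization whose neutral element $N$ is an intersection point, real or complex, of $Q_S$ with the $x$-axis. Then $E_w'$ and $E_b'$ lie on $Q_S$ and, in this group,
\[
E_w'=\ominus E\ominus2A,\qquad E_b'=\ominus E\ominus2C.
\]
As long as the dynamics is defined it preserves $Q_S$, and $\mu_b'\circ\mu_w'$ acts on $E$ as the translation by $2(A\ominus C)$.
\end{theorem}

The proof in~\cite{GR} takes from~\cite{R} the invariance of $Q_S$ and the fact that it contains $E_w'$. It then shows that the circle through $A$, $E$ and $E_w'$ is tangent to $Q_S$ at $A$, by one computer algebra verification for each class of patterns. We use another circle, for which there is no tangency to check.

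\begin{proposition}
\label{prop:fourth}
Let $S$ be a pattern with $P\neq0$. The circle or line through $A$, $E$ and $I$ meets $Q_S$ at four finite points, counted with multiplicity. They are $A$, $E$, $I$ and the image of $E_w'$ under the half-turn about $\Omega$.
\end{proposition}

The theorem follows because these four points have zero sum, while the half-turn, which also takes $A$ to $I$, is a translation of order two.

Several ingredients come from earlier work, although we prove them again. The hyperbola of Lemma~\ref{lem:hyperbola} was found in~\cite{R}. The coordinates on it, with the expressions~\eqref{eq:corners} and~\eqref{eq:focus}, appear in the proof of \cite[Proposition~3.1]{GR}, and the description of the group law by circles is \cite[Proposition~1.2]{GR}. Intersecting a curve with a circle and taking the product of the roots is a classical device, in the spirit of Laguerre's theorems on plane curves (see~\cite{V}).

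\subsection*{Outline of the paper}
We construct $Q_S$ in Section~\ref{sec:curve} and compare it with the curves of~\cite{GR}. This also gives the coordinate-free construction for trapezoidal patterns asked for in \cite[Subsection~2.4]{GR}. Proposition~\ref{prop:fourth} is proved in Section~\ref{sec:circle} and Theorem~\ref{thm:translation} in Section~\ref{sec:grouplaw}.

\section{The focus $P$ and the curve $Q_S$}
\label{sec:curve}

We write $z\cdot z'=\operatorname{Re}(\bar zz')$ and $z\times z'=\operatorname{Im}(\bar zz')$.

\subsection{Five points on a hyperbola}

For a real number $r\neq0$, let $[r]=r+i/r$ be the point of abscissa $r$ on the hyperbola $xy=1$. Then $[-r]=-[r]$ and
\begin{equation}
\label{eq:sum}
[r]+[s]=(r+s)\Big(1+\frac{i}{rs}\Big),
\end{equation}
so the direction of $[r]+[s]$ depends only on the product $rs$. A circle with center $x_0+iy_0$ meets the hyperbola at the roots of a polynomial $r^4-2x_0r^3+cr^2-2y_0r+1$. These roots have product $1$ and sum $2x_0$, and their inverses have sum $2y_0$. Hence the circumcenter of $[r_1]$, $[r_2]$ and $[r_3]$ is
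\begin{equation}
\label{eq:circumcenter}
\tfrac12\big([r_1]+[r_2]+[r_3]+[1/(r_1r_2r_3)]\big).
\end{equation}

Call a pattern \emph{hyperbolic} if, after a change of coordinate by a similarity (which may move the origin), $B,D,E,F,H$ are points $[b],[d],[e],[f],[h]$ and
\begin{equation}
\label{eq:corners}
\begin{aligned}
A&=B+D+E, &\qquad C&=B+F+E,\\
G&=H+D+E, & I&=H+F+E.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:hyperbola}
The hyperbolic patterns in which $A$, $E$ and $I$ are not aligned are dense in $\calS_{2,2}$.
\end{lemma}

\begin{proof}
Given a pattern $S$, move the origin to $(B+D+E-A)/2$. The first equality of~\eqref{eq:corners} then holds, and the others follow by periodicity. Each face at $E$ has vertices $E$, $X$, $X+Y+E$, $Y$ with $X\in\{B,H\}$ and $Y\in\{D,F\}$, and its cross-ratio is $(X^2-E^2)/(Y^2-E^2)$. Thus the four cross-ratios are real if and only if, after a rotation, $B^2,D^2,E^2,F^2,H^2$ have the same imaginary part. This means that the five points lie on a curve $xy=c$.

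The other conditions defining a pattern are open. So any five nearby points on a curve $xy=c'$ define, by~\eqref{eq:corners}, a pattern close to $S$. We can take $c'\neq0$, and multiplying the coordinate by a real or imaginary number gives $c'=1$. By~\eqref{eq:sum}, $A-E=[b]+[d]$ and $I-E=[f]+[h]$ are parallel only if $bd=fh$, which a further perturbation rules out.
\end{proof}

Five distinct points of a curve $xy=c$ are never concyclic. So two faces which are opposite at a vertex have distinct circumcenters, and $E_w'$ and $E_b'$ are defined for every pattern.

\subsection{Construction of $Q_S$ for all patterns}

Since $O_V$ is equidistant from $E$ and $V$, there is a real number $\kappa_V$ such that
\begin{equation}
\label{eq:kappa}
2O_V=(E+V)+i\kappa_V(E-V).
\end{equation}
With the origin at $\Omega$, the line $\ell_V$ has direction $E+V$, so it contains a point $P$ if and only if
\begin{equation}
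\label{eq:lines}
2P\times(E+V)=-\kappa_V\big(|E|^2-|V|^2\big).
\end{equation}

\begin{proposition}
\label{prop:focus}
Let $S$ be a pattern.
\begin{enumerate}
\item The four lines $\ell_V$ have exactly one common point $P$, and it depends continuously on $S$.
\item If $A,B,C$ are not aligned, then $P$ lies on the parallel to $(AG)$ through their circumcenter. If $A,D,G$ are not aligned, then $P$ lies on the parallel to $(AC)$ through their circumcenter.
\item If $P\neq0$, then $|E|\neq|A|$ and exactly one Miquel quartic with foci $\pm P$ passes through $A$ and $E$. It contains $C$, $G$ and $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
\Phi(z)=|z|^4+4(P\times z)^2=|z^2-P^2|^2+2|P|^2|z|^2-|P|^4,
\]
so that~\eqref{eq:quartic} equates $\Phi(z)$ with an affine function of $|z|^2$. We will prove the first two statements together with the following one:
\begin{equation}
\label{eq:aligned}
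\text{the three points $\big(|z|^2,\Phi(z)\big)$, for $z=A,C,E$, lie on a line.}
\end{equation}
This suffices. Indeed, if $|E|=|A|$, then by~\eqref{eq:lines} $P$ is parallel to both $E+A$ and $E-A$, which are nonzero and orthogonal, so $P=0$. For $P\neq0$ the line in~\eqref{eq:aligned} is therefore determined by $A$ and $E$ and is the graph of an affine function. The corresponding quartic contains $A$, $C$, $E$, and by symmetry $I$ and $G$.

The four vectors $E+V$ span the plane. So the linear system~\eqref{eq:lines} has at most one solution, and solutions for a convergent sequence of patterns converge to a solution for the limit pattern. The second statement and~\eqref{eq:aligned} pass to the limit as well. By Lemma~\ref{lem:hyperbola}, we may assume that $S$ is hyperbolic.

\emph{The lines.} In the coordinate of~\eqref{eq:corners}, put $\Pi=bdfh$ and define
\begin{equation}
\label{eq:focus}
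2P=[b]+[d]+[e]+[f]+[h]-[e\Pi].
\end{equation}
The point $O_A$ is the circumcenter of $[b]$, $[d]$, $[e]$, so~\eqref{eq:circumcenter} gives
\[
2(P-O_A)=\big([f]+[h]\big)-\big([e\Pi]+[1/(bde)]\big).
\]
In both pairs the abscissas have product $fh$. By~\eqref{eq:sum}, this vector is parallel to $[f]+[h]=I-E$, that is, $P\in\ell_A$. Permuting $b,d,f,h$ gives the other three lines.

The points $A,B,C$ are the translates of $[d],[-e],[f]$ by $B+E$. Their circumcenter $O'$ therefore satisfies
\[
2(P-O')=\big([h]+[-b]\big)+\big([-e\Pi]+[1/(def)]\big).
\]
Both products are now $-bh$, so this vector is parallel to $H-B=G-A$. The case of $A,D,G$ is symmetric.

\emph{The alignment.} Put $\rho=1+1/\Pi$. Since $2\Omega=A+I$, we have
\[
2(P-\Omega)=-[e]-[e\Pi]=-\rho\,(e\Pi+i/e).
\]
Move the origin back to $\Omega$. By~\eqref{eq:sum}, the vectors $p=E-A=-[b]-[d]$ and $q=E-I=-[f]-[h]$ satisfy
\begin{align*}
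p\cdot q&=\rho\,(b+d)(f+h),\\
2P\times p&=\rho\,(b+d)(efh-1/e),\\
2P\times q&=\rho\,(f+h)(ebd-1/e).
\end{align*}
As $q=E+A$, we have $p\cdot q=|E|^2-|A|^2$ and
\begin{align*}
\Phi(E)-\Phi(A)&=(p\cdot q)\big(2|E|^2-p\cdot q\big)+4(P\times p)(P\times q)\\
&=\Lambda\,\big(|E|^2-|A|^2\big),
\end{align*}
where
\[
\Lambda=2|E|^2+\rho\,\big(e^2\Pi+e^{-2}-bd-fh-(b+d)(f+h)\big).
\]
This expression is symmetric in $b,d,f,h$. Exchanging $d$ and $f$ replaces $A$ by $C$ and leaves $\Omega$, $E$ and $P$ unchanged. Hence $\Phi(E)-\Phi(C)=\Lambda(|E|^2-|C|^2)$, which proves~\eqref{eq:aligned}.
\end{proof}

The next two subsections serve only to match our definition with that of~\cite{GR}.

\subsection{Comparison in the generic case}
\label{subsec:generic}

In \cite[Subsection~2.3]{GR}, the point $P$ is defined as the intersection of the two parallels in the second statement of Proposition~\ref{prop:focus}, so it is our focus. The curve is~\eqref{eq:quartic}, with $(\lambda,\nu)$ the unique solution of the two linear equations saying that it contains $A$ and $C$ (the formulas there presuppose $|A|\neq|C|$). If this curve is non-degenerate, then $P\neq0$, and it equals $Q_S$ because $Q_S$ contains $A$ and $C$.

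\subsection{Comparison in the trapezoidal case}
\label{subsec:trapezoidal}

Up to exchanging the two directions of the grid, the trapezoidal case is the one where $A,B,C$ lie on a line and so do $D,E,F$. Take the $x$-axis parallel to these lines. Each face is then symmetric about a vertical line, so $x_A+x_B=x_D+x_E=x_G+x_H$. Since $G-A=H-B$, this gives $x_G=x_A$, and $ACIG$ is a rectangle. Put
\[
\delta=x_D+x_C,\qquad \xi=x_E^2-x_C^2,\qquad \eta=y_E^2-y_C^2,\qquad \theta=\delta^2(\xi+\eta)/\eta^2.
\]
Here $\eta\neq0$ because no face lies on a line. The curve of \cite[Subsection~2.4]{GR} is $(x^2+y^2)^2-\alpha x^2-\beta y^2+\gamma=0$, where
\begin{gather*}
\alpha=|C|^2+|E|^2+\theta\eta,\qquad \beta=|C|^2+|E|^2-\theta\xi,\\
\gamma=|C|^2|E|^2+\theta(\eta x_C^2-\xi y_C^2).
\end{gather*}
It contains $E$ and the four corners, since its equation can be written
\[
\big(|z|^2-|C|^2\big)\big(|z|^2-|E|^2\big)+\theta\big(\xi(y^2-y_C^2)-\eta(x^2-x_C^2)\big)=0.
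\]
For each corner $V$, the abscissa of $O_V$ is $(x_E+x_V+\delta)/2$, so~\eqref{eq:kappa} gives $\kappa_V=-\delta/(y_E-y_V)$. The system~\eqref{eq:lines} is thus solved by the real number $P=\delta(\xi+\eta)/(2\eta)$. Now $\alpha-\beta=4P^2$, so the curve has equation $\Phi(z)=\alpha|z|^2-\gamma$ and foci $\pm P$. If it is non-degenerate, then $P\neq0$ and it equals $Q_S$.

\section{Renormalized mutation as a fourth intersection point}
\label{sec:circle}

We will apply the following form of the inscribed angle theorem to three circles.

\begin{lemma}
\label{lem:chords}
Let $z_j=O+R\zeta_j$, with $R>0$ and $|\zeta_j|=1$, be four points of a circle, not necessarily distinct. If $\zeta_1\zeta_2\zeta_3\zeta_4=\omega/\bar\omega$ for some $\omega\neq0$, then $(z_1-z_2)(z_3-z_4)\in\R\omega$.
\end{lemma}

\begin{proof}
The conjugate of $\zeta_j-\zeta_k$ is $-(\zeta_j-\zeta_k)/(\zeta_j\zeta_k)$. So $(\zeta_1-\zeta_2)(\zeta_3-\zeta_4)/\omega$ equals its conjugate.
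\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourth}]
Write again $p=E-A$ and $q=E+A$, and put $n=O_I-O_A+A$. By~\eqref{eq:kappa} we have $2n=i(\kappa_Iq-\kappa_Ap)$. Substituting~\eqref{eq:lines} into the identity $(p\times q)P=(P\times q)p-(P\times p)q$ gives
\begin{equation}
\label{eq:n}
2(A\times E)\,P=i\big(|E|^2-|A|^2\big)\,n.
\end{equation}
The white mutation reflects $E$ in the line $(O_AO_I)$, of direction $n-A$. It reflects $A$ in a line through $O_A$ and $I$ in a line through $O_I$. By periodicity, both of these have direction $O_I-O_A-(I-A)=n+A$. Put $\omega=(n-A)(n+A)\neq0$.

\emph{The aligned case.} If $A\times E=0$, then $n=0$ by~\eqref{eq:n}, since $|E|\neq|A|$. So $E$ and $A$ are reflected in the same line, which is parallel to $E-A$, and $E_w'=E$. On the line $(AI)$, the equation of $Q_S$ is quadratic in $|z|^2$, with roots $|A|^2$ and $|E|^2$. The intersection points are $\pm A$ and $\pm E$, as claimed. From now on $A$, $E$ and $I$ are not aligned.

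\emph{The two black circles.} Two points $O+R\zeta$ and $O+R\zeta'$ of a circle which are symmetric about the diameter of direction $m$ satisfy $\zeta\zeta'=m/\bar m$. So Lemma~\ref{lem:chords} applies with our $\omega$ to $E,A,E_w,A_w$, on the circle centered at $O_A$, and to $E,I,E_w,I_w$, on the circle centered at $O_I$. By~\eqref{eq:renormalized} and $I=-A$, it shows that the point $Z=-E_w'$ satisfies
\begin{equation}
\label{eq:twolines}
(E-A)(Z-I)\in\R\omega,\qquad (E-I)(Z-A)\in\R\omega.
\end{equation}
These conditions on $Z$ define two non-parallel lines, so they have no other solution.

\emph{The circle through $A$, $E$ and $I$.} Its center is $O=itA$, where the real number $t$ is given by $2t\,(A\times E)=|E|^2-|A|^2$. With~\eqref{eq:n} we get
\begin{equation}
\label{eq:t}
O=itA,\qquad P=itn,\qquad\text{hence}\qquad O^2-P^2=t^2\omega,
\end{equation}
and $t\neq0$ because $P\neq0$. Let $R$ be the radius. Substituting $z=O+R\zeta$ and $\bar z=\bar O+R/\zeta$ into~\eqref{eq:quartic} and multiplying by $\zeta^2$ yields an equation of degree four,
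\[
R^2\,\overline{(O^2-P^2)}\,\zeta^4+\cdots+R^2\,(O^2-P^2)=0.
\]
By~\eqref{eq:t}, the product of its roots is $\omega/\bar\omega$. Three of them correspond to $A$, $E$ and $I$. So the fourth has modulus one too, and corresponds to a real point $Z$ of the circle. By Lemma~\ref{lem:chords} this point satisfies~\eqref{eq:twolines}. Therefore $Z=-E_w'$.
\end{proof}

In particular $E_w'\in Q_S$, since $Q_S$ is symmetric about $\Omega$. The invariance of the curve also follows.

\begin{corollary}
\label{cor:invariance}
If $P\neq0$ and $S_w'$ is a pattern, then $Q_{S_w'}=Q_S$.
\end{corollary}

\begin{proof}
Suppose first that $A$, $E$ and $I$ are not aligned. The map $\mu_w'$ translates all the black circles by the same vector, so it preserves $n$. By Proposition~\ref{prop:fourth}, the circle through $A$, $E_w'$ and $I$ has center $-O$, so $t$ changes sign. The relation $P=itn$ was derived from~\eqref{eq:lines} alone, so it applies to $S_w'$ and shows that its focus is $-P$. By Lemma~\ref{lem:hyperbola} and the continuity of the focus, this remains true in the aligned case. Finally, $Q_S$ has foci $\pm P$ and passes through $A$ and $E_w'$, which characterizes $Q_{S_w'}$.
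\end{proof}

\section{The group law on $Q_S$}
\label{sec:grouplaw}

We use two standard facts about an elliptic curve (see \cite[Chapter~2]{GH}). The first is Abel's theorem: the zeros and the poles of a nonzero meromorphic function, counted with multiplicity, have the same sum. The second is that a holomorphic involution which has a fixed point and is not the identity has the form $X\mapsto T\ominus X$.

\begin{lemma}
\label{lem:grouplaw}
Let $Q$ be a non-degenerate Miquel quartic, with neutral element $N$ on the $x$-axis.
\begin{enumerate}
\item The half-turn about $\Omega$ acts as $X\mapsto X\oplus T$, where $T\oplus T=N$.
\item If a circle or a line meets $Q$ at four finite points, counted with multiplicity, then their sum is $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coordinate axis meets $Q$ at smooth points, so the reflections in the axes lift to involutions of the normalization which have fixed points. The reflection in the $x$-axis fixes $N$, so it is $X\mapsto\ominus X$. The other one is $X\mapsto T\ominus X$ for some $T$. Their composition, the half-turn, is $X\mapsto X\oplus T$, and it is an involution.

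A circle, or a line together with the line at infinity, is a conic through both nodes. By B\'ezout's theorem it cuts a divisor of degree eight on the normalization. Under our assumption, this divisor consists of the four finite points and the four points above the nodes. Abel's theorem, applied to the quotient of the equations of two such conics, shows that the sum of the finite points does not depend on the conic. For a generic vertical line these points form two pairs $\{X,\ominus X\}$, so the sum is $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translation}]
By Proposition~\ref{prop:fourth} and Lemma~\ref{lem:grouplaw},
\[
A\oplus E\oplus(A\oplus T)\oplus(E_w'\oplus T)=N,
\]
that is, $E_w'=\ominus E\ominus2A$. Moreover $\mu_w'$ preserves $Q_S$ by Corollary~\ref{cor:invariance}.

The relabeling $(j,k)\mapsto(2-j,k)$ exchanges $A$ with $C$ and $\mu_w'$ with $\mu_b'$. It preserves $E$ and the set of lines $\ell_V$, hence $P$, and it preserves $Q_S$ because $C\in Q_S$. So $E_b'=\ominus E\ominus2C$, and $\mu_b'$ preserves $Q_S$ too. Applying this last formula to $S_w'$, we find that $\mu_b'\circ\mu_w'$ sends $E$ to $\ominus E_w'\ominus2C=E\oplus2(A\ominus C)$.
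\end{proof}

\end{document}
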